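\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newcommand{\ip}{\mathrm{ip}}
\newcommand{\gp}{\mathrm{sp}}

\begin{document}
\pagestyle{plain}

\title{Induced paths and shortest paths in $n$-vertex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Morrison and Scott found the graphs with the most induced cycles, and asked the same question for the induced subdivisions of any fixed graph. We answer it for the subdivisions of an edge, that is, for induced paths. For every large $n$ we determine the maximum number of induced paths in an $n$-vertex graph and prove that a unique graph attains it. If $3$ divides $n$, the maximum is $\frac n6(3^{n/3}+33)$. We also determine the maximum number of shortest paths and the unique extremal graph, which solves a problem of Knor, Sedlar, \v{S}krekovski, and Zhang for large $n$. Both extremal graphs are triangle-free.
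\end{abstract}

\section{Introduction}

Chv\'atal and Tuza asked in 1988 how many induced cycles a graph on $n$ vertices can have. Morrison and Scott~\cite{MS17} settled this for large $n$: the maximum has order $3^{n/3}$, and it is attained by a \emph{cyclic braid}. The cyclic braid $C(a_1,\ldots,a_k)$ consists of independent sets of sizes $a_1,\ldots,a_k$, called \emph{layers}, that are arranged in a cycle, with all edges present between consecutive layers. If the layers are arranged in a path instead, we get the \emph{braid} $B(a_1,\ldots,a_k)$.

An induced cycle is an induced subdivision of a triangle. Morrison and Scott went on to ask for the maximum number of induced subdivisions of an arbitrary fixed graph $H$, and for the extremal graphs. The first case is $H=K_2$, whose subdivisions are the paths. When both ends of the path are prescribed, the answer is known: there are at most $3^{(n-2)/3}$ such paths, and braids are extremal~\cite{MS17,TV13}. These results do not determine the total number of induced paths. For the total, it turns out that closing a braid into a cycle gains a factor of order $n$.

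Let $\ip(G)$ be the number of induced paths in $G$. We count a single vertex as a path; the other convention lowers all our formulas by $n$. Let $C_n^*$ be the $n$-vertex cyclic braid $C(3,\ldots,3)$, $C(2,2,3,\ldots,3)$, or $C(2,3,\ldots,3)$, for $n\equiv 0,1,2 \pmod 3$, respectively.

\begin{theorem}\label{t-induced}
If $n$ is sufficiently large, then every graph $G$ on $n$ vertices satisfies
\[
\ip(G)\le
\begin{cases}
\frac n6\cdot 3^{n/3}+\frac{11n}{2} & \text{if } n\equiv 0 \pmod 3,\\[3pt]
\frac{8n+55}{12}\cdot 3^{(n-4)/3}+\frac{22n-85}{4} & \text{if } n\equiv 1 \pmod 3,\\[3pt]
\frac{4n+13}{12}\cdot 3^{(n-2)/3}+\frac{22n-51}{4} & \text{if } n\equiv 2 \pmod 3,
\end{cases}
\]
with equality if and only if $G$ is isomorphic to $C_n^*$.
\end{theorem}

Shortest paths form a special class of induced paths. The number of shortest paths between two given vertices has been bounded in terms of their distance and the maximum degree by Benjamini and Tzalik~\cite{BT23}, and by Yu and Zhu~\cite{YZ26}. Recently, Knor, Sedlar, \v{S}krekovski, and Zhang~\cite{KSSZ} studied the total number of shortest paths in a connected graph $G$. They call it the geodesic subpath number, and we denote it by $\gp(G)$. They proved an upper bound in terms of $n$, examined several families of graphs with many shortest paths, and left the maximum open.

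Let $B_n^*$ be the $n$-vertex braid
\[
B(1,2,3,\ldots,3,2,1),\quad B(1,2,2,3,\ldots,3,2,2,1),\quad\text{or}\quad B(1,2,3,\ldots,3,2,2,1),
\]
for $n\equiv 0,1,2\pmod 3$, respectively.

\begin{theorem}\label{t-shortest}
If $n$ is sufficiently large, then every connected graph $G$ on $n$ vertices satisfies
\[
4\cdot\gp(G)\le
\begin{cases}
121\cdot 3^{(n-6)/3}+22n-141 & \text{if } n\equiv 0 \pmod 3,\\
529\cdot 3^{(n-10)/3}+22n-189 & \text{if } n\equiv 1 \pmod 3,\\
253\cdot 3^{(n-8)/3}+22n-165 & \text{if } n\equiv 2 \pmod 3,
\end{cases}
\]
with equality if and only if $G$ is isomorphic to $B_n^*$.
\end{theorem}

We do not compute how large $n$ has to be. Some restriction is needed, since for instance $K_{3,3}$ has $33$ shortest paths and $B(1,2,2,1)$ has $32$.

The two theorems have the following consequences. The first holds because a blow-up of a path has no induced cycle of length more than four.

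\begin{corollary}
For large $n$, the $n$-vertex graph with the most induced subdivisions of $K_2$ is not a blow-up of a subdivision of $K_2$.
\end{corollary}

\begin{corollary}
The bound of Theorem~\ref{t-induced} is also tight for triangle-free graphs, and that of Theorem~\ref{t-shortest} is also tight for bipartite graphs.
\end{corollary}

Our proof of Theorem~\ref{t-induced} takes its overall plan from Morrison and Scott~\cite{MS17}: bound the degrees in an extremal graph, show that the graph looks like a braid almost everywhere, and then remove the exceptions. The degrees are bounded by replacing one vertex with a twin of another. This operation goes back to Zykov~\cite{Zykov}, and it was used for counting induced cycles in~\cite{MS17} and maximal induced matchings in~\cite{BHHSV}. Counting induced paths by growing them from one end is also a known method~\cite{MS17,TV13}. To find the braid structure we use a short argument with random labels, where~\cite{MS17} analyzes a two-player game. All proofs are self-contained.

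\section{Definitions and Notations}

Graphs are finite, simple and undirected. The open and closed neighborhoods of a vertex or a vertex set are denoted by $N(\cdot)$ and $N[\cdot]$. A path and its reverse are counted once. We write $\ip(G,x)$ for the number of induced paths in $G$ that start at $x$. A \emph{module} is a vertex set whose members all have the same neighbors outside the set. A \emph{filled} braid or cyclic braid is obtained from a braid or cyclic braid by adding any edges inside layers; its layers are still modules. Constants in the $O$-notation are absolute.

Let $m(N)$ be the largest product of positive integers whose sum is at most $N$. It is well known that, for $N\ge 2$, an optimal choice has sum exactly $N$ and consists of 3's together with either at most two 2's or a single 4. Thus
\[
0.92\cdot 3^{N/3}\le m(N)\le 3^{N/3},
\]
and $m(N)=3\,m(N-3)$ for $N\ge5$. We put $\theta=0.97$, so that $d\le\theta\, 3^{d/3}$ for every positive integer $d\neq 3$.

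There is also a constant $\eta>0$ such that every product of this kind that is smaller than $m(N)$ is at most $(1-\eta)m(N)$. Indeed, after division by $3^{N/3}$, it becomes a product of factors $3^{-1/3}$ and $d\,3^{-d/3}$ with $d\ne3$. These factors are at most $\theta$ and tend to $0$ as $d$ grows, so only finitely many values above $1/2$ can occur.

Let $P=v_0v_1\cdots v_k$ be an induced path starting at $x=v_0$. We define $U_{-1}=V(G)\setminus\{x\}$ and, for $0\le t\le k$,
\[
F_t=N(v_t)\cap U_{t-1},\qquad U_t=U_{t-1}\setminus F_t .
\]
So $U_t=V(G)\setminus N[\{v_0,\ldots,v_t\}]$, and $v_0\cdots v_tw$ is an induced path exactly when $w\in F_t$. The \emph{weight} of $P$ is $\omega(P)=|F_0|\cdots|F_{k-1}|$, and its \emph{reach} is $|F_0|+\cdots+|F_{k-1}|$.

A \emph{run} from $x$ is an induced path $v_0\cdots v_T$ with $v_0=x$ and $F_T=\emptyset$. The sets $\{x\},F_0,\ldots,F_{T-1},U_T$ then partition $V(G)$. The \emph{defects} of the run are the vertices of $U_T$ and the vertices $v_t$ with $|F_t|\ne 3$. In the \emph{random run} from $x$, each $v_{t+1}$ is chosen uniformly from $F_t$. The random run begins with a given induced path $P$ from $x$ with probability $1/\omega(P)$.

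\section{Twins and Induced Paths}

The four lemmas of this section hold for an arbitrary graph $G$ on $n$ vertices.

\begin{lemma}\label{l-module}
Let $M$ be a module. If an induced path $P$ has at least two vertices in $M$ and at least one outside $M$, then $P=uwu'$ with $u,u'\in M$.
\end{lemma}

\begin{proof}
Some vertex $w\notin M$ of $P$ has a neighbor in $M$, and so it is adjacent to every vertex of $P$ in $M$. Hence there are exactly two such vertices $u$ and $u'$, and they are non-adjacent. Another neighbor of $u$ or $u'$ on $P$ would lie outside $M$ and be adjacent to both, which would create a $4$-cycle.
\qed
\end{proof}

\begin{lemma}\label{l-reach}
For every vertex $x$ and every $s\geq 0$, at most $3^{s/3}$ induced paths starting at $x$ have reach $s$. Consequently, $\ip(G,x)\le 3\cdot 3^{n/3}$.
\end{lemma}

\begin{proof}
Extending a path increases its reach, so the random run begins with at most one path of reach $s$. It begins with any given one with probability at least $3^{-s/3}$. This proves the first statement, and the second follows by summing over $s<n$.
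\qed
\end{proof}

The second bound of Lemma~\ref{l-reach} can be improved when most runs have many defects.

\begin{lemma}\label{l-defects}
If $D$ is the number of defects of the random run from $x$, then $\ip(G,x)\le 3\cdot 3^{n/3}\cdot\mathbb{E}[\theta^D]$.
\end{lemma}

\begin{proof}
We have $\ip(G,x)=\mathbb{E}\big[\sum_{k=0}^T\omega(v_0\cdots v_k)\big]$. Fix a run and an index $k$. Let $s$ be the reach of $v_0\cdots v_k$, let $D_k$ be the number of defects among $v_0,\ldots,v_{k-1}$, and let $e=T-k+1+|U_T|$. Then $s\le n-e$ and $D\le D_k+e$. Since $3^{-1/3}\le\frac34\theta$, we get
\[
\omega(v_0\cdots v_k)\le\theta^{D_k}3^{s/3}\le 3^{n/3}\theta^{D_k}\big(\tfrac34\theta\big)^{e}\le 3^{n/3}\theta^{D}\big(\tfrac34\big)^{T-k+1}.
\]
The sum of these bounds over $k$ is at most $3\cdot3^{n/3}\theta^D$.
\qed
\end{proof}

For distinct vertices $u$ and $v$, let $G_{v\to u}$ be the graph obtained by deleting $v$ and then adding a twin of $u$, that is, a new vertex with neighborhood $N(u)\setminus\{v\}$. Let $p(v)$ be the number of induced paths in $G$ that contain $v$.

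\begin{lemma}\label{l-twin}
$\ip(G_{v\to u})\ge \ip(G)+p(u)-2p(v)$.
\end{lemma}

\begin{proof}
The $\ip(G)-p(v)$ induced paths that avoid $v$ are still induced paths in $G_{v\to u}$. At least $p(u)-p(v)$ of them contain $u$. Each of these gives a further induced path when $u$ is replaced by its twin.
\qed
\end{proof}

\section{Proof of Theorem~\ref{t-induced}}

Let $n$ be large, and let $G$ be an $n$-vertex graph for which $\ip(G)$ is maximum. At the end of the section we show by direct calculation that $C_n^*$ has the number of induced paths stated in the theorem. Hence
\begin{equation}\label{e-lower}
\ip(G)\ \ge\ \tfrac16\, n\, m(n)\ \ge\ \tfrac17\, n\,3^{n/3}.
\end{equation}
We derive more and more precise information about $G$, until $C_n^*$ is the only possibility.

\begin{lemma}\label{l-degree}
$G$ has maximum degree at most $50$.
\end{lemma}

\begin{proof}
There are at most $(100\mathrm{e})^{n/100}<1.06^n$ vertex sets of size at most $n/100$. By~\eqref{e-lower}, at least half of the induced paths therefore have more than $n/100$ vertices, and so some vertex $u$ has $p(u)\ge\ip(G)/200$. By Lemma~\ref{l-twin} and the choice of $G$, every vertex $v$ satisfies $p(v)\ge p(u)/2\ge n3^{n/3}/2800$.

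Let $v$ have degree $d$. An induced path through $v$ consists of $v$ and at most two arms. Each arm starts at a neighbor of $v$ and otherwise avoids $N[v]$. Suppose there are two arms, and fix their first vertices $a$ and $b$. The first arm is an induced path from $a$ in the subgraph induced by $(V(G)\setminus N[v])\cup\{a\}$. By Lemma~\ref{l-reach}, there are at most $3^{s/3}$ choices for it with reach $s$ in this subgraph. The $s$ vertices counted by the reach all have a neighbor on the first arm, so the second arm avoids them. It thus lies in a given graph on $n-d-s$ vertices, and there are at most $3\cdot3^{(n-d-s)/3}$ choices for it. Summing over $s$ gives at most $3n\,3^{(n-d)/3}$ paths for the pair $a,b$. The same bound holds for the paths with a single arm starting at $a$.

It follows that $p(v)\le 3(d+1)^2n\,3^{(n-d)/3}$. Hence $3^{d/3}\le 8400(d+1)^2$, which implies $d\le 50$.
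\qed
\end{proof}

Consider a run $v_0\cdots v_T$. For $w\in F_t$, let $C_t(w)=N(w)\cap U_t$. For $c\in C_t(w)$, let $C_t(w,c)=(N(c)\cap U_t)\setminus C_t(w)$. These sets become $F_{t+1}$ and $F_{t+2}$ if the run continues with $w$ and then $c$.

We call step $t$ \emph{balanced} if $F_t$, all sets $C_t(w)$, and all sets $C_t(w,c)$ have exactly three elements. A balanced step is \emph{regular} if the three sets $C_t(w)$ are equal, and \emph{split} otherwise. The type of step $t$ depends only on $v_0,\ldots,v_t$.

\begin{lemma}\label{l-run}
$G$ has a run with $O(1)$ defects in which all but $O(1)$ steps are regular.
\end{lemma}

\begin{proof}
By~\eqref{e-lower}, some vertex $x$ has $\ip(G,x)\ge3^{n/3}/7$. Let $D$ be the number of defects of the random run from $x$. Lemma~\ref{l-defects} gives $\mathbb{E}[\theta^D]\ge1/21$. If $K$ is a constant with $\theta^K\le1/42$, then
\begin{equation}\label{e-few}
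\Pr[D\le K]\ge 1/42 .
\end{equation}

We generate the random run as follows. Every vertex receives an independent uniform label from $[0,1]$, and $v_{t+1}$ is the vertex of $F_t$ with the smallest label. This gives the right distribution, because no label in $U_{t-1}$ is inspected before the run reaches $v_t$.

Fix one of the two types ``unbalanced'' and ``split''. Whenever the run reaches a step $t$ of this type, we open a \emph{trial} with \emph{center} $v_t$, unless $v_t$ is within distance $8$ of an earlier center. Let $S$ be the set of vertices of $U_{t-1}$ within distance $4$ of $v_t$. The trial prescribes a linear order on $S$, which depends only on $v_0,\ldots,v_t$. It \emph{succeeds} if the labels increase along this order.

By Lemma~\ref{l-degree}, a ball of radius $8$ has at most $b=51^8$ vertices. Different trials have disjoint sets $S$. So when a trial is opened, the labels in $S$ are independent of the run so far and of the outcomes of the earlier trials. The trial thus succeeds with conditional probability at least $1/b!$. Moreover, if there are $A'$ steps of the fixed type, then at least $A'/b$ trials are opened. Comparison with a binomial distribution yields the following.
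\begin{itemize}
\item[($*$)] For every constant $A$ there is a constant $A'$ for which the following event has probability at most $1/200$: there are more than $A'$ steps of the fixed type, but at most $A$ successful trials.
\end{itemize}

\medskip\noindent
\emph{Claim 1. The orders for unbalanced steps can be chosen such that at most $D$ trials succeed.}

\smallskip\noindent
Let step $t$ be unbalanced. If $|F_t|\ne3$, we take any order. Otherwise, if some $w\in F_t$ has $|C_t(w)|\ne3$, we put $w$ first. In the remaining case there are $w$ and $c$ with $|C_t(w,c)|\ne3$, and we put $w$ first and $c$ second. If the trial succeeds, then $v_t$, $v_{t+1}$, or $v_{t+2}$ is a defect. As the centers are more than $8$ apart, different trials give different defects.

\medskip\noindent
\emph{Claim 2. The orders for split steps can be chosen such that the number of successful trials is at most $D$ plus the number of unbalanced steps.}

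\smallskip\noindent
Let step $t$ be split, and choose $u,w\in F_t$ with $C_t(u)\ne C_t(w)$. Write $C=C_t(w)$. We put $u$ first and the three vertices of $C$ last. Suppose that the trial succeeds. Then $v_{t+1}=u$, and so $F_{t+1}\neq C$. Every set $F_h$ that meets $C$ has $h>t$ and is contained in $S$. For such a set, $v_{h+1}\notin C$ unless $F_h\subseteq C$.

We show that either $C$ meets $U_T$, or some unbalanced step $h$ has $F_h\cap C\ne\emptyset$. In both cases we get a defect or a vertex $v_h$ within distance $3$ of the center, so this will prove the claim.

Assume that neither holds, and let $j$ be the largest index with $F_j\cap C\ne\emptyset$. Then $C\cap U_j=\emptyset$. Since $F_{t+1}$ and $C$ are different sets of size $3$, we have $j\ge t+2$. If $F_{j-1}$ meets $C$, then it has three elements and differs from $C$, so it is not contained in $C$. Hence $v_j\notin C$, whether or not $F_{j-1}$ meets $C$.

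Now take $c\in F_j\cap C$. Step $j$ is balanced, so $c$ has three neighbors in $U_j$, and these lie in $U_t\setminus C$. The vertex $v_j$ is a fourth neighbor of $c$ in $U_t\setminus C$. Thus $|C_t(w,c)|\ge4$, which is impossible because step $t$ is balanced. This proves Claim~2.

\medskip
Apply ($*$) to the unbalanced steps with $A=K$, and let $K_1$ be the resulting constant. Apply it to the split steps with $A=K+K_1$, and let $K_2$ be the resulting constant. By~\eqref{e-few} and the two claims, with probability at least $1/42-2/200>0$ the run has at most $K$ defects, at most $K_1$ unbalanced steps, and at most $K_2$ split steps.
\qed
\end{proof}

Let $L_0,\ldots,L_{T-1}$ be the sets $F_0,\ldots,F_{T-1}$ of a run as in Lemma~\ref{l-run}. From now on, the letters $F$ and $U$ will also be used for other runs. We call $L_i$ \emph{clean} if $0<i<T-1$, $|L_i|=3$, and $N(w)\setminus L_i=L_{i-1}\cup L_{i+1}$ for every $w\in L_i$. A clean set is a module. By Lemma~\ref{l-module}, an induced path with at least four vertices has at most one vertex in each clean set.

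\begin{lemma}\label{l-clean}
All but $O(1)$ of the sets $L_i$ are clean, and all but $O(1)$ vertices of $G$ lie in clean sets.
\end{lemma}

\begin{proof}
In the run of Lemma~\ref{l-run}, let $X$ consist of $v_0$, the vertices of $U_T$, and the vertices of all sets $L_i$ for which step $i$ is not regular. Then $|X|=O(1)$. If step $i$ is regular, then $N(w)\cap U_i=L_{i+1}$ for every $w\in L_i$. It follows that $L_i$ is clean whenever steps $i-1$ and $i$ are regular and $L_i$ has no neighbor in $X$. By Lemma~\ref{l-degree}, this excludes only $O(1)$ sets, each of size at most $50$.
\qed
\end{proof}

The \emph{depth} of a clean set $L_i$, and of its vertices, is the largest $r$ such that $L_{i-r},\ldots,L_{i+r}$ are all clean. By Lemma~\ref{l-clean}, there are $O(1)$ vertices of each depth. For $y$ in a clean set $L_i$, let $z(y)$ be the number of induced cycles through $y$ that have exactly one vertex in each of $L_{i-1}$, $L_i$, and $L_{i+1}$.

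\begin{lemma}\label{l-cycles}
Some vertex $y$ of depth at least $4$ satisfies $z(y)\ge(1-o(1))\,m(n-3)$.
\end{lemma}

\begin{proof}
Let $y\in L_i$ have depth $r\ge4$. There are $O(1)$ paths from $y$ with at most three vertices. Let $P$ be a longer induced path from $y$. Its second vertex lies in $L_{i+1}$ or in $L_{i-1}$. We count the paths of the first kind; the second kind is symmetric. Such a path avoids $L_{i-1}$.

If $P$ also avoids $L_{i-r+1}$, then it avoids all of $L_{i-r+1},\ldots,L_{i-1}$. By Lemma~\ref{l-reach}, there are at most $9\cdot3^{n/3-r}$ such paths.

Otherwise $P$ enters $L_{i-r+1}$ from its only vertex in $L_{i-r}$. It must then end with one vertex from each of $L_{i-r},\ldots,L_{i-k}$, for some $k$ with $2\le k<r$. Adding one vertex from each of $L_{i-k+1},\ldots,L_{i-1}$ gives a cycle counted by $z(y)$. There are $3^{k-1}$ ways to do this, and $P$ is determined by $k$ and the cycle. So there are at most $z(y)\sum_{k\ge2}3^{1-k}=z(y)/2$ such paths.

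Altogether, $\ip(G,y)\le z(y)+18\cdot3^{n/3-r}+O(1)$. We sum this over the vertices of depth at least $4$, and use Lemma~\ref{l-reach} for the $O(1)$ remaining vertices. This gives
\[
2\,\ip(G)-n=\sum_{y\in V(G)}\ip(G,y)\le n\cdot\max_y z(y)+O(3^{n/3}),
\]
where the maximum is over the vertices of depth at least $4$. The lemma follows from~\eqref{e-lower} and $m(n)=3\,m(n-3)$.
\qed
\end{proof}

Fix such a vertex $y\in L_i$. Let $G'$ be obtained from $G$ by deleting $L_i\setminus\{y\}$ and the edges between $y$ and $L_{i-1}$. In the next two lemmas, all runs are runs from $y$ in $G'$, and ``clean set'' means a clean set other than $L_i$. These sets are still modules in $G'$.

Every run starts with $y$ and a vertex from each of $L_{i+1},L_{i+2},L_{i+3}$. It therefore has at most one vertex in each clean set. Since $G'$ has $n-3$ vertices besides $y$, every run has weight at most $m(n-3)$. We call a run \emph{good} if it ends in $L_{i-1}$ and has weight exactly $m(n-3)$. Note that a good run $v_0\cdots v_T$ has $U_T=\emptyset$.

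We record two facts about a run $v_0\cdots v_T$.
\begin{itemize}
\item[(a)] If $v_t$ lies in a clean set $L$, then $L\subseteq F_{t-1}$, and replacing $v_t$ by another vertex of $L$ gives a run with the same sets $F_0,\ldots,F_T$. This is because $L$ is a module that contains no other vertex of the run.
\item[(b)] If $v_{t-2}$, $v_{t-1}$, and $v_t$ all lie in clean sets, then $F_{t-1}$ is the clean set containing $v_t$. Indeed, all neighbors of $v_{t-1}$ lie in these three sets, and by~(a) the first two are disjoint from $U_{t-2}$.
\end{itemize}

\begin{lemma}\label{l-good}
Every run is good.
\end{lemma}

\begin{proof}
Take a cycle counted by $z(y)$, and remove its edge from $y$ to $L_{i-1}$. This leaves an induced path in $G'$ whose last three vertices lie in $L_{i-3}$, $L_{i-2}$, and $L_{i-1}$. All neighbors of its last vertex lie in $L_{i-2}\cup L_{i-1}$ and are adjacent to one of the two preceding vertices. So this path is a run. For the random run $R$ we therefore have
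\begin{equation}\label{e-z}
z(y)\le\mathbb{E}\big[\omega(R)\cdot\mathbf 1\{R\text{ ends in }L_{i-1}\}\big].
\end{equation}

Suppose that some run $R_0$ is not good, and let $s$ be the number of its vertices in clean sets. By~(a), there are $3^s$ runs of weight $\omega(R_0)$ that are not good. By~(b) and Lemma~\ref{l-clean}, all but $O(1)$ steps of $R_0$ choose a vertex from a set $F_{t-1}$ that is itself clean. Hence $\omega(R_0)=O(3^s)$ by Lemma~\ref{l-degree}. So the random run fails to be good with probability at least some absolute constant $q>0$.

For a run that is not good, the expression inside the expectation in~\eqref{e-z} is at most $(1-\eta)m(n-3)$. Thus $z(y)\le(1-q\eta)m(n-3)$, which contradicts Lemma~\ref{l-cycles}.
\qed
\end{proof}

\begin{lemma}\label{l-braid}
$G$ is a filled cyclic braid whose layer sizes have product $m(n)$.
\end{lemma}

\begin{proof}
Fix a run $v_0\cdots v_{\ell+1}$. By Lemma~\ref{l-good}, the sets $F_0,\ldots,F_\ell$ partition $V(G')\setminus\{y\}$, and their sizes have product $m(n-3)$. We have $F_0=L_{i+1}$. The last four vertices of the run lie in $L_{i-4},\ldots,L_{i-1}$, so $F_{\ell-1}=L_{i-2}$ and $F_\ell=L_{i-1}$ by~(b). It suffices to prove that
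\[
N(w)\cap U_h=F_{h+1}\quad\text{for all $h<\ell$ and all $w\in F_h$},
\]
as $G$ is then a filled cyclic braid with layers $L_i,F_0,\ldots,F_\ell$.

This holds for $h=\ell-1$. Suppose it fails for some $w\in F_h$, with $h$ as large as possible. Then $U_h$ induces a filled braid with layers $F_{h+1},\ldots,F_\ell$. Let $C=N(w)\cap U_h$ and $P=v_0\cdots v_hw$. The set $C$ is not empty, since otherwise $P$ is a run that ends outside $F_\ell$. Let $j$ be the largest index with $C\cap F_j\ne\emptyset$, and take $c\in C\cap F_j$. All neighbors of $F_\ell$ lie in $F_{\ell-1}\cup F_\ell$, so $j<\ell$.

Let $Y=(F_{h+1}\cup\cdots\cup F_j)\setminus C$. Suppose that $Y\neq\emptyset$. We find a run that is not good.

\medskip\noindent
\emph{Case 1. Some $e\in Y$ is adjacent to $c$.}

\smallskip\noindent
Then $Pce$ is an induced path. No run that extends it can enter $F_{j+1}$, since $F_{j+1}\subseteq N(c)$. Such a run ends outside $F_\ell$.

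\medskip\noindent
\emph{Case 2. Case 1 does not apply, and there is a vertex $e\in Y\cap F_j$.}

\smallskip\noindent
Take any $d\in F_{j+1}$. Then $Pcde$ is an induced path. No run that extends it can return to $F_{j+1}$, so again such a run ends outside $F_\ell$.

\medskip\noindent
\emph{Case 3. Neither of the previous cases applies.}

\smallskip\noindent
Then $Y\subseteq F_{h+1}\cup\cdots\cup F_{j-2}$, and in particular $F_j\subseteq C$. Extending $Pc$ by one vertex from each of $F_{j+1},\ldots,F_\ell$ gives a run. No vertex of this run is adjacent to $Y$, so the run is not good.

\medskip
Each case contradicts Lemma~\ref{l-good}, and hence $C=F_{h+1}\cup\cdots\cup F_j$. If $j\ge h+2$, then $P$ followed by any vertex of $F_{h+1}$ is a run that ends outside $F_\ell$. So $j=h+1$ and $C=F_{h+1}$, contrary to the choice of $w$.
\qed
\end{proof}

It remains to count the induced paths in the graphs allowed by Lemma~\ref{l-braid}. This calculation does not use the preceding lemmas of this section, and it also establishes~\eqref{e-lower}.

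Consider a filled cyclic braid with $k$ layers whose sizes $a_1,\ldots,a_k$ have sum $n$ and product $m(n)$. By Lemma~\ref{l-module}, its induced paths are of two kinds. Those of the first kind take one vertex from each of $j$ consecutive layers, where $1\le j<k$. With indices modulo $k$, their number is
\[
S=\sum_{j=1}^{k-1}\sum_{i=1}^k a_ia_{i+1}\cdots a_{i+j-1}.
\]
Those of the second kind have two vertices in one layer. They either lie inside that layer or have the form $uwu'$, so their number $Q$ is $O(n)$. If the layers are independent, then $Q=\sum_i\binom{a_i}2(a_{i-1}+a_{i+1})$.

Suppose that all layers have size $2$ or $3$. Putting $e\ge1$ edges inside a layer then destroys at least $4e$ paths and creates at most $e+1$. So independent layers are strictly best.

In $C_n^*$, we sort the sets of $j$ consecutive layers by the number of layers of size $2$ they contain. Using $\sum_{j<k}3^j=(3^k-3)/2$ and $\sum_{j<k}j3^j=((2k-3)3^k+3)/4$, where $j$ starts at $1$, we obtain the following values.
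\[
\begin{array}{l|l|l}
\ n & \ S & \ Q\\ \hline
\ 3k & \ \sum_{j<k}k\,3^j=\frac k2\,3^k-\frac{3k}2 & \ 18k\\[3pt]
\ 3k-1\ & \ \sum_{j<k}(k-\frac j3)3^j=\frac{4k+3}{12}\,3^k-\frac{3k}2-\frac14 & \ 18k-18\\[3pt]
\ 3k-2 & \ \sum_{j<k}(k-\frac{5j+1}9)3^j=\frac{8k+13}{36}\,3^k-\frac{3k}2-\frac14\ & \ 18k-32
\end{array}
\]
In each row, $S+Q$ is the value stated in Theorem~\ref{t-induced}.

If $n\not\equiv1\pmod3$, then the sequence of layer sizes is unique up to rotation, and we are done. If $n\equiv1\pmod 3$, then two other arrangements must be excluded.

First, there may be a single layer of size $4$. Then $k=(n-1)/3$. Since $g$ omitted layers have product at least $3^g$, we get $S\le k\,m(n)\sum_{g\ge1}3^{-g}=(n-1)m(n)/6$. This is smaller than $\ip(C_n^*)$ by more than $m(n)$, which exceeds $Q$.

Second, there may be two layers of size $2$ that divide the other layers into stretches of $p\ge1$ and $p'\ge1$ layers. The only part of $S$ that depends on the positions of the two layers is $\frac19\sum_j3^jN_j$, where $N_j$ is the number of sets of $j$ consecutive layers that contain both. We have
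\[
N_{k-g}=\max(p-g+1,0)+\max(p'-g+1,0)\le k-1-g .
\]
The right-hand side is the corresponding number in $C_n^*$, and the inequality is strict for $g=2$. So $S$ is smaller than in $C_n^*$ by at least $3^{k-4}$, which again exceeds $Q$.

Hence $G$ is isomorphic to $C_n^*$, and Theorem~\ref{t-induced} is proved.

\section{Proof of Theorem~\ref{t-shortest}}

We show that an extremal graph splits into two halves along a complete bipartite graph, and then optimize the halves separately. We begin with the optimization.

For a sequence $\alpha=(a_1,\ldots,a_k)$ of positive integers, let
\[
f(\alpha)=\sum_{i=1}^ka_ia_{i+1}\cdots a_k,\qquad u(\alpha)=f(\alpha)+\tfrac32 .
\]
Appending a term $a$ to $\alpha$ changes $u$ into $au+(3-a)/2$. Let $u^*(s)$ be the maximum of $u(\alpha)$ over the sequences with sum $s$. For $s\ge5$, let $\alpha_s$ be the sequence with sum $s$ that consists of $(1,2)$, $(1,2,2,2)$, or $(1,2,2)$ followed by 3's, for $s\equiv0,1,2\pmod3$, respectively. In these three cases,
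\[
u(\alpha_s)=\tfrac{11}2\cdot3^{(s-3)/3},\qquad \tfrac{47}2\cdot3^{(s-7)/3},\qquad \tfrac{23}2\cdot3^{(s-5)/3}.
\]

\begin{lemma}\label{l-sequences}
Let $s\ge5$. Every sequence $\alpha\ne\alpha_s$ with sum $s$ has $u(\alpha)\le0.995\,u(\alpha_s)$. In particular, $u^*(s)=u(\alpha_s)$.
\end{lemma}

\begin{proof}
By considering the last term, we find that the values of $2u^*(s)$ for $s=0,\ldots,7$ are $3,5,7,11,15,23,33,47$. For $s=5,6,7$, only $\alpha_s$ attains the maximum. Every other sequence is worse by at least $1$, which is enough.

Let $s\ge8$, and use induction. We have $u^*(s')\le1.843\cdot3^{s'/3}$ for all $s'<s$, and $u(\alpha_s)\ge1.81\cdot3^{s/3}$. Let $a$ be the last term of $\alpha$. If $a=3$, the statement follows from the case $s-3$. If $a=1$, then $u(\alpha)\le1.28\cdot3^{s/3}+1$. Otherwise $a\le0.9616\cdot3^{a/3}$, and so $u(\alpha)\le1.7723\cdot3^{s/3}+\frac12$. Since $3^{s/3}>18.7$, both bounds are less than $1.8\cdot3^{s/3}$, and $1.8<0.995\cdot1.81$.
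\qed
\end{proof}

Let $\mu(n)$ be the maximum of $u^*(s)u^*(n-s)$ over $5\le s\le n-5$. For fixed $n$, this product depends only on the residues of $s$ and $n-s$ modulo $3$. There are two unordered pairs of residues for each $n$, and they compare as follows.
\[
\begin{array}{c|l|l|l}
\ n \bmod 3\ & \ \text{unit} & \ \text{better pair} & \ \text{worse pair}\\ \hline
0 & \ 3^{(n-6)/3} & \ (0,0):\ 121/4 & \ (1,2):\ 1081/36\\
1 & \ 3^{(n-10)/3}\ & \ (2,2):\ 529/4\ & \ (0,1):\ 517/4\\
2 & \ 3^{(n-8)/3} & \ (0,2):\ 253/4 & \ (1,1):\ 2209/36
\end{array}
\]

Now let $n$ be large, and let $G$ be a connected $n$-vertex graph for which $\gp(G)$ is maximum. At the end of the section we verify that $B_n^*$ has the number of shortest paths stated in the theorem. Hence
\begin{equation}\label{e-lower2}
\gp(G)\ge\mu(n)\ge 3\cdot 3^{n/3}.
\end{equation}

\begin{lemma}\label{l-junction}
There is a partition $V(G)=A\cup B$ with $|A|,|B|\ge n/4$, and there are sets $A_0\subseteq A$ and $B_0\subseteq B$ of size at most $\sqrt n$, such that the edges between $A$ and $B$ are exactly the pairs in $A_0\times B_0$.
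\end{lemma}

\begin{proof}
By~\eqref{e-lower2}, there are a vertex $x$ and an integer $k$ such that at least $3^{n/3}/n^2$ shortest paths of length $k$ start at $x$. Let $D_j$ be the set of vertices at distance $j$ from $x$. Each of these paths has one vertex in each of $D_0,\ldots,D_k$.

Each of $D_0,\ldots,D_k$ has at most $\sqrt n$ vertices, and at most $\sqrt n$ vertices lie outside their union. Otherwise there would be at most $n\,3^{(n-\sqrt n)/3}$ such paths, which is too few. We can therefore find at least $\sqrt n/5$ pairwise non-consecutive indices $j<k$ with $n/4\le|D_0\cup\cdots\cup D_j|\le3n/4$.

All positive integers $a,b$ satisfy $ab-1\le\frac89\,3^{(a+b)/3}$. This is clear if $ab\le9$ or $\max(a,b)\ge5$, and the pairs $\{3,4\}$ and $\{4,4\}$ are checked directly. Suppose that for each of our indices $j$ some edge between $D_j$ and $D_{j+1}$ is missing. Then there are at most $(8/9)^{\sqrt n/5}\,3^{n/3}$ paths, which is again too few. So for one of these indices, $D_j$ and $D_{j+1}$ are completely joined. We take $A=D_0\cup\cdots\cup D_j$, $A_0=D_j$, and $B_0=D_{j+1}$.
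\qed
\end{proof}

\begin{lemma}\label{l-filled}
$G$ is a filled braid with the same layer sizes as $B_n^*$.
\end{lemma}

\begin{proof}
Any two vertices of $A_0$ are at distance at most $2$. So a shortest path with both ends in $A$ is an induced path inside $A\cup B_0$. By Lemma~\ref{l-reach}, there are $o(3^{n/3})$ such paths. The same holds for $B$.

Let $A_h$ be the set of vertices at distance $h$ from $A_0$ in $G[A]$, and let $A_0,\ldots,A_p$ be the non-empty ones among these sets. Put $\alpha=(|A_p|,\ldots,|A_0|)$. Let $c_A$ be the number of paths that take one vertex from each of $A_h,\ldots,A_0$ in this order, for some $h\geq 0$. Then $c_A\le f(\alpha)$. Define $\beta$ and $c_B$ for $B$ in the same way.

A shortest path from $A$ to $B$ consists of a path counted by $c_A$, an edge in $A_0\times B_0$, and a path counted by $c_B$. Together with~\eqref{e-lower2}, this gives
\[
(1-o(1))\,\mu(n)\le c_Ac_B\le u(\alpha)u(\beta)\le u^*(|A|)\,u^*(|B|)\le\mu(n).
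\]
So each of these inequalities is tight up to a factor $1-o(1)$. By the table, the residues of $|A|$ and $|B|$ form the better pair. By Lemma~\ref{l-sequences}, $\alpha=\alpha_{|A|}$ and $\beta=\alpha_{|B|}$. Thus $\alpha$, followed by the reverse of $\beta$, is the sequence of layer sizes of $B_n^*$ or its reverse.

Let $\Pi$ be the product of the terms of $\alpha$. Then $f(\alpha)\le3\Pi$. If an edge between two consecutive sets $A_h$ were missing, we would have $c_A\le f(\alpha)-\Pi/9\le\frac{26}{27}f(\alpha)$, contradicting the tightness above. So no such edge is missing, and likewise in $B$.
\qed
\end{proof}

We finish by counting the shortest paths in such a filled braid, with layer sizes $a_1,\ldots,a_k$. The paths that have one vertex or join two different layers number $S=\sum_{j=1}^kf(a_1,\ldots,a_j)$, whatever the edges inside the layers are.

Two non-adjacent vertices of layer $i$ are joined by $a_{i-1}+a_{i+1}\ge3$ shortest paths through other layers. Putting $e\ge1$ edges inside a layer thus destroys at least $3e$ shortest paths, and it creates at most $e+1$. So the layers of $G$ are independent, and $G$ is isomorphic to $B_n^*$.

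In $B_n^*$, the paths with both ends in one layer number $Q=\sum_i\binom{a_i}2(a_{i-1}+a_{i+1})$. Let $t$ be the number of layers of size $3$. Each of them multiplies $u$ by $3$, so $S$ is evaluated by summing a geometric series.
\[
\begin{array}{l|l|l}
\ n & \ 4S & \ Q\\ \hline
\ 3t+6 & \ 121\cdot3^t-6t-17\ & \ 18t+2\\
\ 3t+10\ & \ 529\cdot3^t-6t-9 & \ 18t+10\\
\ 3t+8 & \ 253\cdot3^t-6t-13 & \ 18t+6
\end{array}
\]
In each row, $4(S+Q)$ is the value stated in Theorem~\ref{t-shortest}. This establishes~\eqref{e-lower2} and finishes the proof of the theorem.

\end{document}
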